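\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sO}{\mathcal{O}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\Div}{div}

\title{Manifolds with nef cotangent bundle and $c_1^2=c_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a projective manifold of general type, of dimension at least three and with nef cotangent bundle. We prove that $c_1^2=c_2$ holds if and only if $X$ is an \'etale quotient of a smooth ample divisor in an abelian variety. More generally, in dimension at least three we determine all nef vector bundles with ample determinant and $c_1^2=c_2$.
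\end{abstract}

\maketitle

\section{Introduction}

Submanifolds of complex tori are the basic examples of manifolds with nef cotangent bundle. Wu and Zheng \cite{WZ02} conjectured that Ueno's structure theorem for them \cite[Thm.10.9]{Uen75} has an analogue for the whole class: up to finite \'etale cover, there should be a smooth torus fibration over a manifold with ample canonical bundle. H\"oring \cite{Hor13} proved this for projective manifolds with semiample canonical bundle. The abundance conjecture, a proof of which has been announced in \cite{Ope26}, removes the semiampleness hypothesis. These results say nothing about the base of the fibration, that is, about the case where $K_X$ is ample.

If $X$ has dimension $n$, the bundle $\Omega_X$ is nef and $K_X$ is ample, then
$$
\frac{n}{2(n+1)}\, K_X^n \ \leq \ c_2(X)\cdot K_X^{n-2} \ \leq \ K_X^n .
$$
The left inequality is due to Yau \cite{Yau77}, and equality characterises ball quotients. The right inequality is due to Demailly, Peternell and Schneider \cite[Cor.2.6]{DPS94}. It is an equality for smooth divisors in abelian varieties.

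\begin{question}
Does equality on the right force $X$ to come from an abelian variety?
\end{question}

The hypothesis is purely numerical. It does not provide a one-form or a symmetric differential, and it does not obviously restrict the fundamental group. Our main result is a positive answer in dimension at least three.

\begin{theorem}\label{main}
Let $X$ be a projective manifold of general type and dimension $n\geq 3$ with nef cotangent bundle. The following are equivalent:
\begin{enumerate}
\item $c_2(X)\cdot K_X^{n-2}=K_X^n$.
\item The topological Euler characteristic satisfies $(-1)^n e(X)=K_X^n$.
\item Some finite \'etale cover of $X$ is isomorphic to a smooth ample divisor in an abelian variety of dimension $n+1$.
\end{enumerate}
\end{theorem}

In particular the equality implies that $\Omega_X$ is semiample and that $\pi_1(X)$ contains $\Z^{2n+2}$ with finite index. Together with H\"oring's theorem we obtain a statement in intermediate Kodaira dimension.

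\begin{corollary}\label{cor}
Let $X$ be a projective manifold of dimension $n$ with $\Omega_X$ nef, $K_X$ semiample and $\kappa(X)\geq 3$. Suppose that $(c_1^2(X)-c_2(X))\cdot H^{n-2}=0$ for an ample divisor $H$. Then some finite \'etale cover of $X$ is a product $\Theta\times A$, where $A$ is an abelian variety and $\Theta$ is a smooth ample divisor in another abelian variety.
\end{corollary}

Theorem \ref{main} rests on a description of the equality case for arbitrary nef bundles with ample determinant.

\begin{theorem}\label{bundles}
Let $E$ be a vector bundle on a projective manifold $X$ of dimension $n\geq 3$ such that $L=\det E$ is ample. The following are equivalent:
\begin{enumerate}
\item $E$ is nef and $c_2(E)\cdot L^{n-2}=L^n$.
\item There is an exact sequence of Higgs bundles
$$
0\to (M,0)\to (V,\theta)\to (E,0)\to 0
$$
where $M$ is a line bundle and $(V,\theta)$ is $L$-semistable with vanishing rational Chern classes.
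\end{enumerate}
Moreover, in (2) one can arrange that either $\theta=0$, so that $V$ is numerically flat, or $V=M\oplus E$ and $\theta$ is a non-zero map $E\to M\otimes\Omega_X$.
\end{theorem}

The models for the two alternatives are the tautological quotient bundles on projective space and on the ball. If $X$ is simply connected, then $(V,\theta)$ is trivial by \cite{Sim92}, so $E$ is the pull-back of $T_{\PP^r}(-1)$ under a finite morphism $X\to\PP^r$.

Theorem \ref{bundles} is false for surfaces (Remark \ref{surfaces}), and we do not decide the case $n=2$ of Theorem \ref{main}. Surfaces with $c_1^2=c_2$ were studied by Zheng \cite{Zhe95} under the assumption of nonpositive bisectional curvature. The other extremal case $c_2=0$ for nef cotangent bundles was treated by Iwai and Matsumura \cite{IM22}.

The main difficulty is to construct the extension in Theorem \ref{bundles}. We reduce modulo large primes and determine the asymptotic size of $H^1$ for the negative twists of the Frobenius pull-back of $E^*$. Nefness gives an upper bound on a surface section, and Riemann--Roch on a threefold section shows that this bound is attained. The resulting cohomology module behaves like a line bundle with a connection, and we descend its generator by Cartier's theorem. For $E=\Omega_X$ this immerses the universal cover in $\C^{n+1}$, and a pseudoconcavity argument shows that the monodromy is crystallographic.

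The estimate of the cohomology is inspired by the inequality for $\ch_3$ conjectured by Bayer, Macr\`i and Toda \cite{BMT14}, by Sun's use of Frobenius pull-backs in that context \cite{Sun20}, and by the cohomological rank functions of \cite{JP20, LR21}. The interpretation of $p$-curvature as a Higgs field comes from \cite{Kat70, OV07}.

\begin{center}
{\bf Notation}
\end{center}

Varieties are defined over $\C$ unless stated otherwise. For nef bundles and $\mathbb{Q}$-twists $E\langle\delta H\rangle$ see \cite{Laz04}. If $E$ is nef, the Schur classes
$$
s_2=c_1^2-c_2,\qquad c_1c_2-c_3,\qquad c_1^3-2c_1c_2+c_3
$$
are non-negative against products of nef divisors \cite[Thm.2.5]{DPS94}. On a surface $s_2(E)$ is the top self-intersection of $\sO_{\PP(E)}(1)$, so it is non-negative in any characteristic.

We use Simpson's theorem \cite[Thm.2, Cor.3.10]{Sim92} in the following form. An $L$-semistable Higgs bundle with $c_1\cdot L^{n-1}=\ch_2\cdot L^{n-2}=0$ is a successive extension of stable Higgs bundles coming from irreducible local systems. Such Higgs bundles form an abelian category and are preserved by pull-back. If the Higgs field is zero, the stable factors are unitary flat.

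For a real number $x$ we set $x_+=\max(x,0)$.

\section{A structure result for vector bundles}

This section is devoted to the following statement.

\begin{proposition}\label{key}
Let $E$ be a nef vector bundle of rank $r$ on a projective manifold $X$ of dimension $n\geq3$. Suppose that $L=\det E$ is ample and $c_2(E)\cdot L^{n-2}=L^n$. Then there is a line bundle $M$, numerically equivalent to $L^{-1}$, such that
$$
H^1(X,E^*\otimes M)\neq0\qquad\mbox{or}\qquad H^0(X,E^*\otimes M\otimes\Omega_X)\neq0 .
$$
\end{proposition}

We start with an inequality for quotients of nef bundles, which are allowed to have torsion.

\begin{lemma}\label{quotient}
Let $S$ be a smooth projective surface over an algebraically closed field, $H$ an ample divisor and $G$ a coherent quotient of a nef vector bundle $\sG$. Then $c_1(G)\cdot H\geq0$ and
$$
2\ch_2(G)\geq-\frac{(c_1(G)\cdot H)^2}{H^2}.
$$
\end{lemma}

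\begin{proof}
Let $I\subset\sG$ be the kernel, $k=\rk I$ and $l=\rk\sG$. Replacing $I$ by its bidual does not change $c_1(G)$ and does not increase $\ch_2(G)$, so we may assume that $I$ is locally free.

Choose a birational morphism $\pi:S'\to S$ from a smooth surface such that all the determinantal ideals of $\pi^*I\to\pi^*\sG$ are invertible. This map is then locally diagonal, with entries $f_1\mid f_2\mid\dots\mid f_k$ that define effective divisors $D_1\leq\dots\leq D_k$. Set $D_0=0$ and $G'=\pi^*G$, so that $\ch(G')=\pi^*\ch(G)$.

Filter $G'$ by the subsheaves $G_i=\sO(-D_i)\cdot G'$. The local form shows that
$$
G_{i-1}/G_i\simeq Q_i\otimes\sO(-D_{i-1}),\qquad G_k\simeq Q\otimes\sO(-D_k),
$$
where $Q_i$ is locally free of rank $l-i+1$ on the divisor $D_i-D_{i-1}$, and $Q$ is locally free of rank $l-k$ on $S'$. The sheaves $Q_i$ and $Q$ are quotients of $\pi^*\sG$. Hence $\deg Q_i\geq0$, the bundle $Q$ is nef, and $2\ch_2(Q)=2s_2(Q)-c_1(Q)^2\geq-c_1(Q)^2$. Adding up the Chern characters gives $c_1(G')=c_1(Q)+\sum D_i$ and
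\begin{align*}
2\ch_2(G')&=2\sum_i\deg Q_i-\sum_i D_i^2+2\ch_2(Q)-2c_1(Q)\cdot D_k\\
&\geq-\sum_{i<k}D_i^2-(c_1(Q)+D_k)^2 .
\end{align*}
The classes in the last line have non-negative intersection with $\pi^*H$, and their sum is $c_1(G')$. The Hodge index theorem yields the statement.
\end{proof}

From now on $X$ and $E$ are as in Proposition \ref{key}. Fix a very ample line bundle $H=L^{\otimes m}$ and write $\sO(1)=H$. Fix a flag of smooth connected hyperplane sections
$$
X=X_n\supset X_{n-1}\supset\dots\supset X_1 .
$$
For a divisor or a sheaf on $X_k$ we put $\deg=c_1\cdot H^{k-1}/H^n$, so that $\deg H=1$.

Spread out these data, and the finitely many auxiliary bundles and maps used below, over a finitely generated ring $R_0\subset\C$. Since $R_0$ is countable, there is a sequence of closed points of $\operatorname{Spec}R_0$ such that each non-empty open set contains all but finitely many of them. We work on the corresponding geometric fibres, keeping the same notation. Their characteristic $p$ tends to infinity. The symbols $O(\cdot)$ and $o(\cdot)$ refer to this sequence, and we freely discard finitely many of its terms. Let $F$ be the absolute Frobenius and put
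$$
\sE=F^*E,\qquad q=p/m=\deg\sE .
$$
Nefness need not be preserved by reduction. However ampleness is open, so for each rational $\delta>0$ the twist $E\langle\delta H\rangle$ is ample on almost all our fibres. Hence there are positive integers $a_0=o(p)$ such that $\sE(a_0)$ and $\omega_{X_2}\otimes\sE(a_0)|_{X_2}$ are ample.

\begin{lemma}\label{growth}
For a suitable choice of $a_0=o(p)$ we have, uniformly for $a\geq a_0$,
$$
h^1(X,\sE^*(-a))=\frac{H^n}{n!}\,(q-a)_+^n+o(p^n).
$$
\end{lemma}

\begin{proof}
Set
$$
w^i_k(a)=\frac{k!}{H^n}\,h^i(X_k,\sE^*(-a)).
$$
For $a\geq a_0$ we have $w^0_k(a)=0$. We will repeatedly use the sequences
\begin{equation}\label{restriction}
0\to\sE^*(-a-1)|_{X_k}\to\sE^*(-a)|_{X_k}\to\sE^*(-a)|_{X_{k-1}}\to0 .
\end{equation}

{\bf Step 1: Euler characteristics and boundary values.}
Take the first $n+1$ terms of a left resolution of $E$ by sums of line bundles $\sO(-l)$. Dualise it and pull it back by $F$. Since $H^i(X_k,\sO(-l))=0$ for $i<k$ and $l\gg0$, we obtain an integer $T\geq1$ such that
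\begin{equation}\label{large}
w^i_k(a)=0\qquad\mbox{for } i<k,\ a\geq Tp .
\end{equation}
All estimates below are uniform for $a_0\leq a\leq Tp$.

The class $c_1s_2$ is the sum of the Schur classes $c_1c_2-c_3$ and $c_1^3-2c_1c_2+c_3$. So the hypothesis gives $c_3(E)\cdot L^{n-3}=L^n$. Thus in degree at most three, $\ch(E)$ and $(r+1)-e^{-L}$ have the same intersection numbers with powers of $L$. By Riemann--Roch, for $k=2,3$,
\begin{equation}\label{RR}
\sum_i(-1)^{k-i}w^i_k(a)=(r+1)a^k-(a-q)^k+O(p^{k-1}).
\end{equation}

Let $\xi$ be the tautological class on $\PP(E|_{X_2})$. Then $\xi^{r+1}=0$ and $\xi^r\cdot H>0$. Since $\sE\subset S^pE$, a non-zero section of $\sE(-a)|_{X_2}$ gives an effective divisor of class $p\xi-aH$. Intersecting it with the ample class $(\xi+\delta H)^r$ gives $a\leq C\delta p$, with $C$ independent of $\delta\leq 1$. After enlarging $a_0=o(p)$ we may therefore assume that $\sE(-a)$ has no sections on $X_2$ for $a\geq a_0$. The same then holds on $X_3$.

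The bundle $\sE$ embeds in a bounded number of copies of $\sO(l)$ with $l=O(p)$. Hence $h^0(X_{k-1},\sE(a))=O(p^{k-1})$ for $a\leq Tp$. Moreover $\omega_{X_k}\subset\sO(l_0)$ for a constant $l_0$. Restricting to $X_{k-1}$ for each twist between $-a_0$ and $a_0+l_0$ and using Serre duality, we get
\begin{equation}\label{initial}
w^k_k(a_0)=o(p^k)\qquad\mbox{for } k=2,3 .
\end{equation}

{\bf Step 2: a difference inequality on the surface.}
Put $u=w^1_2$. We claim that for $a>a_0$
\begin{equation}\label{difference}
u(a-1)-u(a)\geq2\sqrt{u(a)}-o(p).
\end{equation}
Let $S=X_2$ and $\sG=\omega_S\otimes\sE(a)|_S$. This bundle is nef and has degree $O(p)$. By Serre duality $u(a)=2h^1(\sG)/H^n$, $u(a-1)=2h^1(\sG(-1))/H^n$ and $h^2(\sG)=h^2(\sG(-1))=0$. Consider the evaluation sequence
$$
0\to\sK\to H^0(S,\sG)\otimes\sO_S\to\sG\to G\to0 .
$$
The Harder--Narasimhan slopes of $\sK$ are non-positive, and $\deg\sK\geq-\deg\sG$.

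Fix $0<\varepsilon<1$, and let $\sK_0\subset\sK$ be the step of the Harder--Narasimhan filtration that collects the slopes $\geq-\varepsilon p$. The quotient $\sK_1=\sK/\sK_0$ has slopes $<-\varepsilon p$ and degree $\geq-\deg\sG$. So its rank is at most $C/\varepsilon$; here and below $C$ is a constant independent of $\varepsilon$, $a$ and $p$. Let $P$ be the quotient of $H^0(S,\sG)\otimes\sO_S$ by $\sK_0$. It is torsion-free and globally generated, and it sits in an exact sequence
$$
0\to\sK_1\to P\to\sG\to G\to0 .
$$
Put $d=\deg\sG-\deg P=\deg G+|\deg\sK_1|$.

Neither $\sK_1$ nor $\sK_1(-1)$ has sections, so $h^0(P)=h^0(\sG)$ and $h^0(P(-1))\leq h^0(\sG(-1))$. A globally generated bundle on a smooth curve has at most degree plus rank independent sections. Restricting $P$ to a general hyperplane section of $S$ gives
$$
h^0(\sG)-h^0(\sG(-1))\leq H^n\deg P+\rk P .
$$
Since $\chi(\sG)-\chi(\sG(-1))=H^n\deg\sG+O(1)$, we obtain
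\begin{equation}\label{lower}
u(a-1)-u(a)\geq2d-O_\varepsilon(1).
\end{equation}

Now let $l=\lceil2\varepsilon p\rceil$. For large $p$ the slopes of $\sK_0(l)$ exceed $\deg\omega_S$, so $H^2(\sK_0(l))=0$. Also $H^1(\sO_S(l))=0$, and therefore $H^1(P(l))=0$. The class $c_1(P)$ is effective of degree $O(p)$, and $\rk P\leq C/\varepsilon$. Hence Riemann--Roch gives
$$
h^0(\sG)\leq h^0(P(l))\leq\chi(P(l))\leq\ch_2(P)+C\varepsilon p^2+O_\varepsilon(p).
$$
Subtracting $\chi(\sG)=\ch_2(\sG)+O(p)$, we find
$$
h^1(\sG)\leq\ch_2(\sK_1)-\ch_2(G)+C\varepsilon p^2+O_\varepsilon(p).
$$
By \cite[Thm.3.3]{Lan04}, semistable torsion-free sheaves of bounded rank on our surfaces satisfy Bogomolov's inequality up to an error $O(p^{-2})$. By integrality they satisfy it exactly for large $p$. Apply this and the Hodge index theorem to the Harder--Narasimhan factors of $\sK_1$. Their degrees are all negative, so $2\ch_2(\sK_1)\leq H^n(\deg\sK_1)^2$. Lemma \ref{quotient} gives $-2\ch_2(G)\leq H^n(\deg G)^2$. Thus
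$$
u(a)\leq d^2+C\varepsilon p^2+O_\varepsilon(p).
$$
As $\varepsilon$ is arbitrary, this and \eqref{lower} prove \eqref{difference}.

{\bf Step 3: bounds on the surface.}
By \eqref{restriction} the function $u$ is non-increasing for $a\geq a_0$. By \eqref{RR} and \eqref{initial} we have $u(a_0)=q^2+o(p^2)$. Fix $\gamma>0$ and suppose that $u(a)\geq\gamma^2p^2$. Then \eqref{difference} gives
$$
\sqrt{u(a'-1)}\geq\sqrt{u(a')}+1-o(1)\qquad\mbox{for } a_0<a'\leq a .
$$
Summing over $a'$ yields $\sqrt{u(a)}\leq q-a+o(p)$. Since $\gamma$ is arbitrary, we obtain the first of the following inequalities. The second then follows from \eqref{RR}:
\begin{align*}
w^1_2(a)&\leq(q-a)_+^2+o(p^2),\\
w^2_2(a)&\leq(r+1)a^2-(a-q)_+^2+o(p^2).
\end{align*}

{\bf Step 4: the threefold.}
By \eqref{restriction} we have
$$
w^1_3(a)\leq w^1_3(a+1)+3w^1_2(a),\qquad w^3_3(a+1)\leq w^3_3(a)+3w^2_2(a).
$$
Sum the first inequality downwards from $Tp$, using \eqref{large}. Sum the second upwards from $a_0$, using \eqref{initial}. This gives
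\begin{align*}
w^1_3(a)&\leq(q-a)_+^3+o(p^3),\\
w^3_3(a)&\leq(r+1)a^3-(a-q)_+^3+o(p^3).
\end{align*}
The main terms on the right add up to $(r+1)a^3-(a-q)^3$. By \eqref{RR} this equals $w^1_3(a)+w^3_3(a)-w^2_3(a)+O(p^2)$. So both inequalities are asymptotic equalities and $w^2_3$ is negligible. In other words, for $k=3$ we have
\begin{equation}\label{exact}
w^1_k(a)=(q-a)_+^k+o(p^k),\qquad w^2_k(a)=o(p^k).
\end{equation}

{\bf Step 5: higher dimensions.}
Let $k\geq4$ and assume \eqref{exact} for $k-1$. Summing $w^2_k(a)\leq w^2_k(a+1)+kw^2_{k-1}(a)$ downwards from $Tp$ gives $w^2_k=o(p^k)$. The cohomology sequence of \eqref{restriction} also shows that
$$
(w^1_k-w^2_k)(a)-(w^1_k-w^2_k)(a+1)
$$
lies between $k\,w^1_{k-1}(a)-k\,w^2_{k-1}(a)$ and $k\,w^1_{k-1}(a)$. Summing again gives \eqref{exact} for $k$. The case $k=n$ is the lemma.
\end{proof}

For a vector bundle $B$ on one of our fibres we write
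$$
W(B)=H^1(X,\sE^*\otimes B),\qquad W_a=W(\sO(-a)).
$$
If $M$ is a line bundle, we say that an effective divisor $Z$ {\em kills} $x\in W(M)$ when the image of $x$ in $W(M\otimes\sO(Z))$ is zero.

\begin{lemma}\label{torsion}
Let $M$ be a line bundle such that the class $-M-bH$ is nef for some real $b>a_0$. Suppose that an effective divisor $Z$ kills a non-zero element $x\in W(M)$. Then there is an effective divisor $Z'\leq Z$ with $Z'^2\cdot H^{n-2}>0$, and $\deg Z\geq b-a_0$.
\end{lemma}

\begin{proof}
Let $Z'\leq Z$ be a minimal effective divisor that kills $x$; it is non-zero. Then $x$ is the coboundary of a map $\sE\to (M\otimes\sO(Z'))|_{Z'}$. If this map vanished on a reduced component $Z_i$ of $Z'$, then $Z'-Z_i$ would kill $x$. So it is non-zero on every $Z_i$. As $\sE(a_0)$ is nef, it follows that $(M+Z'+a_0H)\cdot Z_i\cdot H^{n-2}\geq0$. Summing with multiplicities gives
$$
Z'^2\cdot H^{n-2}\geq(b-a_0)\,Z'\cdot H^{n-1}>0 .
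$$
The Hodge index theorem now gives $\deg Z'\geq b-a_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Let $R=\bigoplus_l H^0(X,\sO(l))$. By Lemma \ref{growth} there are integers $j\leq q$ with $j=q-o(p)$ and $W_j\neq0$. Fix a non-zero element $e\in W_j$.

{\bf Step 1: the classes in $W_a$ are rational multiples of $e$.}
By Lemma \ref{growth} there are integers $b=o(p)$ such that
$$
\dim R_b+\dim R_{b+j-a}>\dim W_{a-b}\qquad\mbox{for } q/2\leq a\leq j .
$$
So for $x\in W_a$ in this range there is a relation $sx=fe$ with $s\in R_b$, $f\in R_{b+j-a}$ and $(s,f)\neq(0,0)$. By Lemma \ref{torsion}, no non-zero homogeneous element of $R$ of degree at most $3q/4$ kills $e$. Hence $s\neq0$, and all relations $sx=fe$ with $s\neq0$ of degree at most $q/8$ give the same rational section
$$
\iota(x)=f/s
$$
of $\sO(j-a)$. The map $\iota$ is additive, and it commutes with multiplication by $R$ as long as we stay in the range $q/2\leq a\leq j$. It is injective, since by Lemma \ref{torsion} a non-zero element of $R_b$ cannot kill a non-zero $x$.

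{\bf Step 2: a line bundle preserved by differentiation.}
Let $\sA$ be the sheaf of differential operators of order at most one on $\sO(1)$. Fix $c>0$ and sections $\partial_1,\dots,\partial_t$ that generate $\sA(c)$. Each $\partial_i$ induces operators $\sO(l)\to\sO(l+c)$, for all $l\in\Z$, that satisfy the Leibniz rule. Their symbols generate $T_X(c)$.

These operators commute with $p$-th powers of functions. Since $\sE^*=F^*E^*$, they act on the sheaves $\sE^*(l)$, and so define maps $\partial_i:W_a\to W_{a-c}$. Define
$$
\nabla_i=\partial_i+\iota(\partial_ie)
$$
on the rational sections of all $\sO(l)$. Differentiating the relation $sx=fe$ and applying $\iota$ gives
\begin{equation}\label{leibniz}
\iota(\partial_ix)=\nabla_i\,\iota(x)\qquad\mbox{for } x\in W_a,\ 3q/4\leq a\leq j .
\end{equation}

For $3q/4\leq a\leq j$, let $D_a$ be the smallest effective divisor that bounds the poles of all elements of $\iota(W_a)$. It is the polar divisor of a general element, so $D_a\leq\Div(s)$ for some non-zero $s\in R_b$. Multiplication by a general linear form shows that $D_a\leq D_{a-1}$. The non-negative integers $D_a\cdot H^{n-1}$ are at most $bH^n=o(p)$. Hence there is an $a\leq j$ with $a-c\geq3q/4$ and $D_a=D_{a-c}$. Put
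$$
D=D_a,\qquad N=\sO(j)\otimes\sO(D).
$$

We regard rational sections of $\sO(j+l)$ as rational sections of $N(l)$. The space $\iota(W_a)$ generates $N(-a)$ in codimension one. Along $D$ this is the definition of $D$, and elsewhere it holds because $\iota(W_a)$ contains $R_{j-a}$. By \eqref{leibniz} and $D_{a-c}=D$, the operator $\nabla_i$ maps $\iota(W_a)$ into $H^0(X,N(c-a))$. By the Leibniz rule, $\nabla_i$ is therefore a regular differential operator $N(l)\to N(l+c)$ for every $l$. This holds first in codimension one and hence everywhere.

We also record that both $D+o(p)H$ and $-D+o(p)H$ are nef. Indeed, let $Z$ be any effective divisor. As $\pi$ runs through the finite linear projections $X\to\PP^n$, the effective divisors $\pi^*\pi_*Z-Z$ have no common point. So $(Z\cdot H^{n-1})H-Z$ is nef. Apply this to $Z=D$ and to $Z=\Div(s)-D$. In particular, Lemma \ref{torsion} applies with $b=q/2$ to all the line bundles of degree $-q+o(p)$ that occur below. For these bundles, no divisor of degree $o(p)$ kills a non-zero class.

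{\bf Step 3: a generator.}
The element $\iota(e)=1$ is the canonical section of $N(-j)=\sO(D)$. Its multiplicity at any point is at most $\ell=D\cdot H^{n-1}$, and $\ell=o(p)$ is less than $p$. So at each point, some word of length at most $\ell$ in the $\nabla_i$ transforms it into a section that does not vanish there.

Put $a_1=j-c\ell=q-o(p)$. By \eqref{leibniz}, after multiplying by elements of $R$, we obtain finitely many non-zero classes $e_\alpha\in W_{a_1}$ such that the $g_\alpha=\iota(e_\alpha)$ are regular sections of $N(-a_1)$ without common zero.

View the element $s\in R_b$ with $D\leq\Div(s)$ as a section $\sigma$ of $N^{-1}(j+b)$. Then $\sigma g_\alpha\in R$. The class $(\sigma g_\alpha)e_\beta-(\sigma g_\beta)e_\alpha$ has image zero under $\iota$, so it vanishes. As $\sigma$ has degree $o(p)$, it follows that
$$
g_\alpha e_\beta=g_\beta e_\alpha\qquad\mbox{in } W(N(-2a_1)).
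$$
The Koszul complex of the $g_\alpha$ is an exact sequence of vector bundles
$$
0\to N^{-1}\to\bigoplus\sO(-a_1)\to\bigoplus N(-2a_1)\to\bigoplus N^{\otimes2}(-3a_1)\to\cdots
$$
The last term displayed has slope $-q+o(p)$, so it receives no non-zero map from $\sE$. Hence the sequence obtained by applying $W$ is exact at the term $\bigoplus W_{a_1}$. Setting $M_0=N^{-1}$, we find a non-zero class
$$
e_0\in W(M_0)\qquad\mbox{with } g_\alpha e_0=e_\alpha\mbox{ for all }\alpha .
$$

{\bf Step 4: the generator is horizontal.}
Let $B$ be a fixed vector bundle, defined over $R_0$. It embeds in a sum of line bundles $\sO(l)$ with $l$ bounded. So for large $p$:
\begin{equation}\label{fixed}
\Hom(\sE,M_0\otimes B)=0,\ \mbox{ and no non-zero section of $B$ kills $e_0$.}
\end{equation}

By duality the $\nabla_i$ induce operators $\nabla_i:M_0\to M_0(c)$. Fix an index $\alpha$ and put $g=\nabla_ig_\alpha$. Then
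$$
\partial_ie_\alpha=ge_0+g_\alpha\nabla_ie_0 .
$$
Applying $\iota$ to the identity $(\sigma g_\alpha)(ge_0)=(\sigma g)e_\alpha$ shows that $\iota(ge_0)=g$. By \eqref{leibniz} we also have $\iota(\partial_ie_\alpha)=g$. Hence $g_\alpha\nabla_ie_0=0$, and so $\nabla_ie_0=0$.

The symbols of the $\nabla_i$ embed $\Omega_X$ as a subbundle of $\sO(c)^{\oplus t}$; let $B$ be the quotient. Compose $(\nabla_i)_i:M_0\to M_0(c)^{\oplus t}$ with the projection to $M_0\otimes B$. The result has symbol zero, so it is multiplication by a section of $B$. This section kills $e_0$, hence it vanishes by \eqref{fixed}. Thus the $\nabla_i$ are the components of a connection
$$
\nabla:M_0\to M_0\otimes\Omega_X .
$$
By \eqref{fixed} the map $W(M_0\otimes\Omega_X)\to W(M_0(c))^{\oplus t}$ is injective, so $\nabla e_0=0$.

Consequently the extension
$$
0\to M_0\to V_0\to\sE\to0
$$
defined by $e_0$ carries a connection that induces $\nabla$ on $M_0$ and the canonical connection on $\sE=F^*E$. The curvature of $M_0$ is a section of $\Omega^2_X$ that kills $e_0$, so it is zero. The curvature of $V_0$ is then a map $\sE\to M_0\otimes\Omega_X^2$, which vanishes by \eqref{fixed}. So $V_0$ is flat.

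{\bf Step 5: descent.}
We use the following facts \cite[Thm.5.1, Prop.5.2]{Kat70}. The functor $F^*$ identifies vector bundles with flat bundles of $p$-curvature zero. For any flat bundle, the $p$-curvature is horizontal and its components commute.

The $p$-curvature of $V_0$ is a map $\Psi:V_0\to M_0\otimes F^*\Omega_X$. Its restriction to $M_0$ is a horizontal section $\psi$ of $F^*\Omega_X$, so $\psi=F^*\eta$ for a global one-form $\eta$.

We claim that $\eta=0$. Suppose not. The commutation relations read $\psi(v)\Psi(w)=\psi(w)\Psi(v)$ for local vector fields $v,w$. So $\Psi=\psi\otimes\lambda$, where $\lambda$ is a rational retraction of $V_0$ onto $M_0$ which is regular wherever $\eta\neq0$. Hence $e_0$ is killed by a divisor supported in the zero locus of $\eta$. By Lemma \ref{torsion}, this zero locus supports a divisor $Z'$ with $Z'^2\cdot H^{n-2}>0$.

Over $\C$ this cannot happen. There the class $[i\eta\wedge\bar\eta]$ is nef and non-zero, and $[i\eta\wedge\bar\eta]\cdot Z'\cdot H^{n-2}=0$, which contradicts the Hodge index theorem. The zero schemes of non-zero one-forms on the fibres form a family of finite type over $R_0$. So after shrinking $\operatorname{Spec}R_0$, every intersection matrix of their divisorial components also occurs in characteristic zero. This proves the claim.

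Therefore $M_0=F^*M$ for a line bundle $M$, compatibly with the connections. The map $\Psi$ factors through a horizontal map $\sE\to M_0\otimes F^*\Omega_X$, which descends to
$$
\theta:E\to M\otimes\Omega_X .
$$
If $\theta=0$, then $V_0$ descends to an extension of $E$ by $M$, and this extension does not split since $e_0\neq0$. So one of the two groups in the proposition is non-zero on our fibre.

Finally $p(M+L)\equiv(q-j)H-D$, and $\pm D+o(p)H$ is nef. So the integers $(M+L)\cdot H^{n-1}$ and $(M+L)^2\cdot H^{n-2}$ are $o(1)$, hence zero. By \cite[Thm.4.6, Thm.4.7]{Kle71} this means that $M\otimes L$ is numerically trivial, and such line bundles form a bounded family over $R_0$. In this family, the non-vanishing of one of the two groups is a constructible condition. Its image in $\operatorname{Spec}R_0$ is dense, so it contains the generic point. This gives the required line bundle over $\C$.
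\end{proof}

\section{Proofs of the main statements}

\begin{proof}[Proof of Theorem \ref{bundles}]
Assume (2). Then $c(E)=(1-L)^{-1}$ in rational cohomology, so $c_2(E)=L^2$. The pull-back of $(V,\theta)$ to any smooth projective curve is semistable of degree zero. Every quotient of the pull-back of $E$ is a Higgs quotient of it, hence has non-negative degree. So $E$ is nef.

Assume (1), and let $M$ be given by Proposition \ref{key}. If $H^1(X,E^*\otimes M)\neq0$, let $V$ be a non-split extension of $E$ by $M$ and put $\theta=0$. Otherwise let $V=M\oplus E$, with Higgs field a non-zero map $\theta:E\to M\otimes\Omega_X$. In both cases we have a non-split extension of Higgs bundles with $c_1(V)\equiv0$ and $\ch_2(V)\cdot L^{n-2}=0$. By Simpson's theorem it remains to prove semistability.

Suppose that $(V,\theta)$ has a semistable torsion-free Higgs quotient $Q$ with $c_1(Q)\cdot L^{n-1}=-xL^n$ and $x>0$. As $E$ is nef, $Q$ is not a quotient of $E$. So $M\to Q$ is injective, and $G=Q/M$ is a quotient of $E$ with $c_1(G)\cdot L^{n-1}=(1-x)L^n$. Lemma \ref{quotient}, applied on a general complete intersection surface, gives $x\leq1$ and
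$$
2\ch_2(Q)\cdot L^{n-2}=L^n+2\ch_2(G)\cdot L^{n-2}\geq(2x-x^2)L^n .
$$
Bogomolov's inequality for semistable Higgs sheaves (see \cite{Lan15}) and the Hodge index theorem give
$$
2\ch_2(Q)\cdot L^{n-2}\leq\frac{x^2}{\rk Q}\,L^n .
$$
These inequalities force $x=1$ and $\rk Q=1$. Then $M\to Q^{**}$ is a non-zero map between line bundles of the same degree, hence an isomorphism. So the extension of Higgs bundles splits, a contradiction.
\end{proof}

\begin{remark}\label{surfaces}
The assumption $n\geq3$ in Theorem \ref{bundles} is necessary; compare the classification in \cite{Ohn20}. Let $C\subset\PP^2$ be a smooth cubic and $P$ a non-trivial line bundle of degree zero on $C$. Let $E$ be the dual of the kernel of a surjection $\sO_{\PP^2}^{\oplus r}\to\sO_C(3)\otimes P^{-1}$. Then $c_1(E)^2=c_2(E)=9$, and there is an exact sequence
$$
0\to\sO_{\PP^2}^{\oplus r}\to E\to P\to0 .
$$
So $E$ is nef but not globally generated. Since $\PP^2$ is simply connected, $E$ does not satisfy (2).
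\end{remark}

Two more lemmas are needed for Theorem \ref{main}. The first turns the extension into an immersion of the universal cover $\widetilde X$.

\begin{lemma}\label{immersion}
Let $X$ be a projective manifold of dimension $n\geq2$ with $K_X$ ample. Suppose that there is an exact sequence
$$
0\to M\to V\to\Omega_X\to0
$$
with $M$ a line bundle and $V$ numerically flat. Then there is a holomorphic immersion $\varphi:\widetilde X\to\C^{n+1}$ which is equivariant for a representation
$$
\rho:\pi_1(X)\to\C^{n+1}\rtimes U(n+1).
$$
Its normal bundle is the pull-back of the ample line bundle $M^{-1}$.
\end{lemma}

\begin{proof}
We first show that $V$ is unitary flat. Let $U\subset V$ be the sum of all unitary flat subbundles. It is a non-zero unitary flat subbundle, and $V/U$ is numerically flat. Suppose that $U\neq V$.

The map $U\to\Omega_X$ is generically injective. Otherwise we would have $M\subset U$, and $V/U$ would be a quotient of degree zero of $\Omega_X$. This is impossible, since the K\"ahler--Einstein metric makes $\Omega_X$ semistable of positive slope with respect to $K_X$ \cite{Yau77, Kob87}.

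Holomorphic forms with unitary flat coefficients are closed. So a local parallel orthonormal frame of $U$ maps to closed holomorphic one-forms $\eta_1,\dots,\eta_k$, which are generically independent.

If $U'$ is unitary flat, then $H^1(X,U'^*\otimes M)=0$ by Kodaira--Nakano vanishing. So every map $U'\to\Omega_X$ lifts to $V$. The lift lands in $U$ and is parallel. Hence every holomorphic one-form with unitary flat coefficients is locally a combination of the $\eta_i$ with parallel coefficients.

Let $U_1\subset V/U$ be a non-zero unitary flat subbundle. By the maximality of $U$, its preimage in $V$ is a non-split extension of $U_1$ by $U$. The harmonic representative of the extension class is the conjugate of a holomorphic one-form. So in our frame of $U$, its components are $\sum_l b_{il}\bar\eta_l$, where the $b_{il}$ are parallel local sections of $U_1^*$, not all zero.

Since $U\to\Omega_X$ extends to $V$, the image of this class in $H^1(X,U_1^*\otimes\Omega_X)$ vanishes. In other words the $U_1^*$-valued form
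$$
\beta=\sum b_{il}\,\eta_i\wedge\bar\eta_l
$$
is $\bar\partial$-exact. Apply the conjugate Hodge star of the Hermitian fibres of $U$ to the parallel tensor $(b_{il})$, and substitute the forms $\eta_i,\bar\eta_i$. This gives a closed $U_1$-valued $(k-1,k-1)$-form $\beta'$ such that $\beta\wedge\beta'$ is a non-zero constant multiple of $\bigwedge_i\sqrt{-1}\,\eta_i\wedge\bar\eta_i$. For a K\"ahler form $\omega$ we get $\int_X\beta\wedge\beta'\wedge\omega^{n-k}\neq0$, which contradicts Stokes' theorem.

So $V$ is unitary flat. The inclusion of the subbundle $T_X\subset V^*$ is then a closed $V^*$-valued one-form. A primitive of it on $\widetilde X$ is the required immersion.
\end{proof}

A priori the image of $\rho$ could be dense in a Lie group of positive dimension. The second lemma excludes this.

\begin{lemma}\label{discrete}
Let $X$ be a projective manifold of dimension $n\geq2$. Let $\varphi:\widetilde X\to\C^{n+1}$ be a holomorphic immersion, equivariant for $\rho:\pi_1(X)\to\C^{n+1}\rtimes U(n+1)$, whose normal bundle descends to an ample line bundle on $X$. Then some finite \'etale cover of $X$ is a smooth ample divisor in an abelian variety.
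\end{lemma}

\begin{proof}
{\bf Step 1: a pseudoconcave neighbourhood.}
The map $(x,\nu)\mapsto\varphi(x)+\nu$ on the orthogonal normal bundle is equivariant. It is a local diffeomorphism on a uniform neighbourhood of the zero section. Pulling back the complex structure of $\C^{n+1}$, we obtain a complex manifold $Y$ that contains $X$ as a hypersurface and retracts onto it. We also obtain an equivariant local biholomorphism $\dev:\widetilde Y\to\C^{n+1}$ extending $\varphi$.

Since $\sO_X(X)$ is ample, $\sO_Y(X)$ has a metric of positive curvature after shrinking $Y$. Let $s$ be its canonical section and $Y_c=\{|s|<c\}$. For small $c$ these are relatively compact tubular neighbourhoods of $X$. They are strongly pseudoconcave, because $-\log|s|$ is strictly plurisubharmonic outside $X$.

By Rossi's theorem \cite{Ros65, AS70}, a strongly pseudoconcave boundary can be filled in dimension at least three. So after shrinking again, $Y$ is an open subset of a compact normal complex space $\overline Y$. For large $k$ we have $H^1(X,\sO_X(kX))=0$. Hence the maps
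$$
H^1(\overline Y,\sO((k-1)X))\to H^1(\overline Y,\sO(kX))
$$
are surjective, and eventually bijective. So for $k\gg0$ all sections of $\sO_X(kX)$ extend to $\overline Y$. Taking quotients of these extensions and of $s$ times such extensions, we see that the meromorphic functions on $Y$ separate the points of $X$ and provide local coordinates of $Y$ at each point of $X$.

{\bf Step 2: every meromorphic function $f$ on $\widetilde Y$ has the form $g\circ\dev$ with $g$ meromorphic on $\C^{n+1}$.}
Fix small numbers $c<c'$, and let $B_\tau\subset\C^{n+1}$ be the ball of radius $\tau$. By Levi's theorem \cite[Ch.1]{Siu74}, meromorphic functions extend from a Hartogs figure to the corresponding polydisc. The level sets of $|s|$ between $c$ and $c'$ are strongly pseudoconcave and fill a compact subset of $Y$. So we can cross them with Hartogs figures of uniform size, and these lift to $\widetilde Y$. Thus every meromorphic function on $\widetilde Y_c\times B_\tau$ extends to $\widetilde Y_{c'}\times B_\tau$.

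The flat metric descends to $Y$. So there is an $\varepsilon>0$ such that the translate $z+v\in\widetilde Y_{c'}$ is defined, by the local inverse of $\dev$, for all $z\in\widetilde Y_c$ and $v\in B_\varepsilon$. The function $\Phi(z,v)=f(z+v)$ then extends to $\widetilde Y_{c'}\times B_\varepsilon$.

Suppose that $\Phi$ has been extended to $\widetilde Y_{c'}\times B_\tau$. By the identity theorem it is annihilated by the vector fields $\partial/\partial z_i-\partial/\partial v_i$. Therefore the formula
$$
\Phi(z,v+v')=\Phi(z+v',v),\qquad z\in\widetilde Y_c,\ v\in B_\tau,\ v'\in B_\varepsilon,
$$
extends it to $\widetilde Y_c\times B_{\tau+\varepsilon}$. This is well defined because the decompositions $v+v'$ of a given vector form a convex set. The function then extends to $\widetilde Y_{c'}\times B_{\tau+\varepsilon}$.

By induction $\Phi$ is meromorphic on $\widetilde Y_{c'}\times\C^{n+1}$. The function $g(w)=\Phi(z,w-\dev(z))$ does not depend on $z$, and it satisfies $f=g\circ\dev$.

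{\bf Step 3: the group $\Gamma=\rho(\pi_1(X))$ is crystallographic.}
By Steps 1 and 2, there are $\Gamma$-invariant meromorphic functions on $\C^{n+1}$ that form a coordinate system on some ball. An element of $\Gamma$ close to the identity maps a smaller ball into this ball and preserves the coordinates, so it is the identity. Thus $\Gamma$ is discrete.

By Bieberbach's theorems \cite[Ch.3]{Wol11}, $\Gamma$ acts cocompactly on some invariant real affine subspace $P\subset\C^{n+1}$. The squared distance from $\varphi(x)$ to $P$ descends to a plurisubharmonic function on $X$, so it is constant. The vanishing of its Levi form shows that all tangent spaces of $\varphi$ lie in the largest complex subspace parallel to $P$. If $P\neq\C^{n+1}$, they are all equal to one hyperplane. The normal bundle is then flat, which is absurd. So $P=\C^{n+1}$, and the translations in $\Gamma$ form a lattice $\Lambda$ of finite index.

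{\bf Step 4: the embedding.}
Replace $X$ by the finite \'etale cover that corresponds to $\rho^{-1}(\Lambda)$, and apply Steps 1 and 2 to it. Now $\dev$ descends to a local biholomorphism $Y\to A=\C^{n+1}/\Lambda$, and every meromorphic function on $Y$ is pulled back from $A$. These functions separate the points of $X$. So the immersion $X\to A$ is injective, and $X$ is a smooth divisor in $A$. Its normal bundle is ample, so $X^{n+1}>0$. An effective divisor on a complex torus with this property is ample.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\Omega_X$ is nef, $X$ has no rational curves. Being of general type, it therefore has ample canonical bundle (see the proof of \cite[Thm.1.2]{Hor13}).

For a smooth divisor in an abelian variety, the conormal sequence gives $c(\Omega)=(1-K)^{-1}$. Chern numbers are multiplicative in \'etale covers, so (3) implies (2). By \cite{LZ20} and \cite[Cor.2.6]{DPS94} we have
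$$
(-1)^ne(X)=c_n(\Omega_X)\leq c_2(X)\cdot K_X^{n-2}\leq K_X^n ,
$$
so (2) implies (1).

Assume (1), and apply Theorem \ref{bundles} to $E=\Omega_X$. The bundles $\Omega_X$ and $M\otimes\Omega_X$ are $K_X$-semistable, and the second has smaller slope. So there is no non-zero map $\Omega_X\to M\otimes\Omega_X$. Hence $\theta=0$ and $V$ is numerically flat. Lemmas \ref{immersion} and \ref{discrete} now give (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By \cite[Thm.1.2 and Lemma 2.1(3)]{Hor13} we may assume, after a finite \'etale cover, that the Iitaka fibration $f:X\to Y$ is an abelian group scheme over a projective manifold with $K_Y$ ample. Let $d=\dim Y=\kappa(X)$.

Write $\Omega_{X/Y}=f^*G$. Restricting to the zero section shows that $\Omega_Y$ and $G$ are nef. The cotangent sequence gives
$$
s_2(\Omega_X)=f^*\bigl(s_2(\Omega_Y)+K_Y\cdot c_1(G)+s_2(G)\bigr).
$$
Each of the three terms is non-negative against products of nef divisors. So each has zero intersection with $H^{n-2}$. Since $H-\varepsilon f^*K_Y$ is ample for small $\varepsilon>0$, each also has zero intersection with $f^*K_Y^{d-2}\cdot H^{n-d}$. Thus
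$$
s_2(\Omega_Y)\cdot K_Y^{d-2}=0\qquad\mbox{and}\qquad c_1(G)\cdot K_Y^{d-1}=0 .
$$

The Hodge line bundle is ample on the moduli space of polarised abelian varieties \cite[Ch.V]{FC90}, and $\det G$ is its pull-back. So the second equality shows that $f$ has constant moduli. By \cite[Lemma 2.1(4)]{Hor13}, some finite \'etale cover of $X$ is a product $Y'\times A$, with $A$ an abelian variety and $Y'$ finite \'etale over $Y$. By the first equality, Theorem \ref{main} applies to $Y'$.
\end{proof}

\end{document}
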